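# The holomorphic Witten instanton complex on stratified pseudomanifolds via the gradient flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Jayasinghe's theorem on holomorphic Witten instanton complexes for Kähler Hamiltonian circle actions on stratified pseudomanifolds with wedge metrics. Pullback by the gradient flow is chain homotopic to the identity, and in Witten's weighted norm it is negligible away from the critical points. This compares the global complex directly with the undeformed local complexes, without a Bochner formula, a model harmonic oscillator or resolvent estimates. We obtain a spectral gap from $\varepsilon^f$ to $c\varepsilon$ for every $f>0$.

## 1 Introduction

Witten [W] deformed the Dolbeault complex of a Kähler manifold by the Hamiltonian of an isometric circle action. He found that, in each weight of the action, the fixed points account for the low-lying spectrum. Jayasinghe [J] extended this to stratified pseudomanifolds with Kähler wedge metrics. In this article we prove the main theorem of [J] by a more elementary method. We state it in Subsection 1.1, outline the proof in Subsection 1.2, and discuss earlier work in Subsection 1.3.

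### 1.1 Overview of results and techniques

Let $\mathcal P^\mu_{\alpha,\varepsilon}(X)$ be the $L^2$ Dolbeault complex with the domain of exponent $\alpha$, restricted to the weight $\mu$, with differential $P_\varepsilon=e^{-\varepsilon h}\bar\partial_Ee^{\varepsilon h}$. Let $F_q^{[0,\kappa]}$ be the spectral subspace of its Laplacian $\Delta_\varepsilon$ in degree $q$ for the interval $[0,\kappa]$. Each critical point $a$ has a local complex $\mathcal P^\mu_{\alpha,B}(U_a)$ on its truncated tangent cone. The following is the case $\nu=1$ of Theorem 4.3.

**Theorem 1.1 (holomorphic Witten instanton complex).** *Let $X$ resolve a compact stratified pseudomanifold of dimension $2n$ with a Kähler wedge metric. Let $h$ be a Kähler Hamiltonian Morse function for an isometric circle action, and let the metric be locally conformally totally geodesic at its critical points (Subsection 2.3). Let $E$ be an equivariant holomorphic Hermitian bundle. Fix $\alpha$ and $\mu$, and assume that the complexes $\mathcal P^\mu_{\alpha,B}(U_a)$ are Fredholm.*

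*For every $f>0$ there are $c,\varepsilon_0>0$ such that, if $\varepsilon>\varepsilon_0$ and $\varepsilon^f\le\kappa\le c\varepsilon$, then*
$$\dim F_q^{[0,\kappa]}=m_q:=\sum_{a\in Cr(h)}\dim\mathcal H^q\big(\mathcal P^\mu_{\alpha,B}(U_a)\big),\qquad 0\le q\le n .$$
*These spaces form a subcomplex of $\mathcal P^\mu_{\alpha,\varepsilon}(X)$, and its inclusion is a quasi-isomorphism.*

Deforming a local complex does not change its cohomology, so $\kappa=\varepsilon^{1/4}$ gives [J, Theorem 1.2]. The hypothesis in [J] that the global complex is Fredholm is not needed. We use the definitions and conventions of [J], but none of its estimates. In higher depth its asymptotic hypothesis has to be made precise. We do this in two ways and prove the theorem for both; Remark 2.2 describes the scope.

### 1.2 Summary of the construction

We keep $P=\bar\partial_E$ fixed and put the deformation into the norm. Set $r=\varepsilon^{-1/2}$. There are three ingredients.

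1. Lemma 3.1. The normalized pullback $\Phi_t$ by the gradient flow satisfies $\Phi_t=1+PK_t+K_tP$, where $K_t$ has size $r$.
2. Lemma 3.2. Outside boxes of size $r$ around the critical points, the flow gains a factor that is doubly exponentially small in $t$.
3. Proposition 4.2. Cutoffs composed with $\Phi_t$ are therefore almost chain maps between the global complex and the local complexes on the boxes.

On a box of size $r$ the Witten weight is constant up to bounded factors. The only local information we need is thus the Hodge decomposition of the undeformed local complex. Two rank estimates finish the proof.

### 1.3 Background and related results

For smooth manifolds, Witten's inequalities were proved in [MW] with heat kernels and in [WZ] with the localization method of Bismut and Lebeau [BL]. The proofs in [J], and in its de Rham sequel [JQY], extend the latter method.

The use of a flow as a chain homotopy, including for $\mathbb C^*$ actions, is due to Harvey and Lawson [HL]. Wu [Wu] built a holomorphic instanton spectral sequence from the flow and local cohomology. The Witten Laplacian is related to the gradient flow in [FLN] and [DR]. The latter counts small eigenvalues for smooth de Rham complexes by microlocal methods.

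Our boxes are Conley's isolating blocks [Co], and Proposition 4.2 is modelled on shift equivalence [FR]. Comparing spectra near zero through bounded homotopies is an idea of Gromov and Shubin [GS]. Lemma 4.1 is the first step of homological perturbation, carried out with the functional calculus of [CGT]. What we add is the weighted estimate for the flow at scale $r$ and its use to count eigenvalues on singular spaces.

## 2 Background

In this section we fix the complexes and the asymptotic hypotheses. All forms live on $X^{reg}$. The constants $C,c>0$ are independent of $\varepsilon$ and $t$, and may change from line to line.

### 2.1 The deformed complex

The action is generated by $V=-J\nabla h$, and its lift to $E$ is unitary and holomorphic. The regularity conventions of [J, §2.4, §4.2] enter through the bounds
$$|\nabla V|\le C,\qquad |L_V-\nabla^E_V|\le C\ \text{ on }E,\qquad |d\rho_i(\nabla h)|\le C\rho_i, \tag{2.1}$$
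where the $\rho_i$ are the boundary defining functions. Their product is $\rho_X$.

Let $L^2_\mu$ be the space of $L^2$ forms of type $(0,\cdot)$ with values in $E$ and $\sqrt{-1}L_Vv=\mu v$. The domain of $P$ is the graph closure of the **core**
$$\{v\in\rho_X^\alpha L^2_\mu: Pv\in L^2\}.$$
Suppose a bounded operator preserves $\rho_X^\alpha L^2_\mu$ and has bounded graded commutator with $P$ in the sense of distributions. Then it preserves the core, and hence the domain.

We give $L^2_\mu$ the norm
$$\|v\|=\|e^{-\varepsilon h}v\|_{L^2}.$$
Multiplication by $e^{-\varepsilon h}$ is then a unitary isomorphism from this complex to $\mathcal P^\mu_{\alpha,\varepsilon}(X)$. So we may take $\Delta_\varepsilon=PP^*+P^*P$, with adjoints in this norm.

In any Hilbert complex, the spectral projection $\Pi_\kappa$ of the Laplacian $\Delta$ onto $[0,\kappa]$ commutes with $P$. For $\kappa>0$, the operator $G_\kappa=P^*\Delta^{-1}(1-\Pi_\kappa)$ maps into the domain of $P$, and on that domain
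$$1-\Pi_\kappa=PG_\kappa+G_\kappa P,\qquad \|G_\kappa\|\le\kappa^{-1/2}. \tag{2.2}$$
A Fredholm complex has closed range [BrL, §2]. In that case the identity also holds for $\kappa=0$, with $G_0$ bounded and $\Pi_0$ of finite rank.

### 2.2 The local complexes

The tangent cone at $a$ is a product of Kähler cones with radii $r_j$ and weights $\gamma_j\ne0$. Put
$$x^2=\sum_j r_j^2,\qquad r_s^2=\sum_{\gamma_j>0}\gamma_jr_j^2,\qquad r_u^2=\sum_{\gamma_j<0}|\gamma_j|r_j^2,\qquad h_a=r_s^2-r_u^2 .$$
Freezing coefficients gives a metric $g_a$, a complex structure $J_a$, a bundle $E_a$ and an operator $P_a$ on the cone. If $a$ is singular, let $\rho\le Cx$ be an invariant total boundary defining function of the cone that is homogeneous of degree one. It is comparable to $\rho_X$ near $a$, and to the distance to the singular set.

Let $U_a^r=\{r_s<r,\ r_u<r\}$ and $U_a=U_a^1$. The core of $\mathcal P^\mu_{\alpha,B}(U_a^r)$ consists of those $v\in\rho_X^\alpha L^2_\mu(U^r_a)$ whose extension by zero to $\{r_s<r\}$ has $P_av\in L^2$. Thus the boundary condition is free at $r_s=r$ and Dirichlet at $r_u=r$. Dilation identifies this complex unitarily with $\mathcal P^\mu_{\alpha,B}(U_a)$, with the differential multiplied by $1/r$.

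**Remark 2.1.** In [J, §3.2.1] the local complex is written as a tensor product over the stable and unstable factors. The unstable factor is described by the adjoint complex, of exponent $1-\alpha$. We check that the two descriptions agree.

On the unstable factor, a slight dilation approximates any form by one that extends past $r_u=1$. It also approximates any form extended by zero by one supported inside. Agreement then follows from the duality between the exponents $\alpha$ and $1-\alpha$ in the Witt setting of [J].

On the product, our weight is comparable to the smaller of the weights of the two factors. So products of core elements lie in our core. Conversely, let $v$ be in our core. Pairing $v$ with a test form on the stable factor gives a core element on the unstable factor. Hence pairing $v$ with an element of the unstable adjoint domain gives a form with $L^2$ differential, which is a core element on the stable factor. We can therefore integrate $v$ by parts against all products of elements of the two adjoint domains. These products span a core for the adjoint of the tensor product, so $v$ lies in the tensor product domain.

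### 2.3 Asymptotics at the critical points

We identify a neighbourhood of $a$ and its bundle of forms equivariantly with those of the cone, so that the pointwise norms are comparable. From the asymptotics of the metric and the Hamiltonian we need only
$$g=(1+o(1))g_a,\qquad dh=dh_a+o(x)\qquad (x\to0). \tag{2.3}$$

The locally conformally totally geodesic condition is used in [J, §5.1] as an expansion $D^X=D^a+x^\nu W$ of the Dirac operator. Here $\nu\ge1$ and $W$ is a first order wedge operator. We need only its $\bar\partial$ part, in which the conformal factor plays no role. Write
$$P=P_a+\Gamma .$$
We understand the condition to mean that at each $a$ one of the following holds, with $\nu\ge1$.

**(G)** *The error vanishes at the singular strata.* That is, $\Gamma=x^{\nu-1}\rho W$, where the coefficients of the edge operator $\rho W$ and their edge derivatives are bounded.

**(D)** *The error is controlled on the domain.* Let $D_a=P_a+P_a^*$ on the infinite cone. For small $r$, each $v$ in its domain that is supported in $\{x\le r\}$ lies in the domains of $P$ and $P^*$, and
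$$\|\Gamma v\|+\|\Gamma^*v\|\le Cr^\nu\big(\|D_av\|+r^{-1}\|v\|\big).$$
In this condition, norms and adjoints refer to $g_a$.

Condition (G) holds if $J-J_a$ and $\rho(\nabla^E-\nabla^{E_a})$ are $O(x^{\nu-1}\rho)$, together with their radial and edge derivatives. To see this, identify the two bundles of $(0,q)$-forms by projection, and recall that $\bar\partial_E$ is the covariant exterior derivative followed by a projection. At a smooth fixed point we use holomorphic coordinates and a holomorphic frame that linearize the action, so that $\Gamma=0$.

**Remark 2.2 (scope).** For isolated singularities we have $\rho=x$, and (G) is the expansion of [J] as written. In higher depth, (G) imposes that expansion at every stratum, which is how asymptotic conditions are defined in [J, §2.1.4]. It makes no assumption about domains.

If the error is required to vanish only at $a$, then $W$ need not be defined on the domain of $D_a$. The argument in [J, §§5.1–5.2] takes the domains to be compatible and bounds the error on them, and (D) is a weak form of that assumption. We make no claim when neither condition holds.

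**Remark 2.3 (equivariance).** An equivariant identification is needed for $\mu$ to have the same meaning on both sides. It can be obtained by averaging, as in Bochner's linearization theorem. Let $\xi$ be the average of $x\partial_x$ over the circle. Use the collar defined by the flow of $\xi$, and trivialize $E$ by parallel transport along it. The action commutes with the new dilations, so it equals its frozen version.

The collar changes by a relative error $O(x)$, which preserves (2.3). The bounds above on $J$ and $\nabla^E$ imply that $L_{x\partial_x}J$ and $\rho\,\iota_{x\partial_x}(\nabla^E)^2$ are $O(x^{\nu-1}\rho)$. Since $J$ and $\nabla^E$ are invariant, the same holds with $\xi$ in place of $x\partial_x$. Integrating along $\xi$ recovers the bounds in the new collar.

## 3 Witten deformation and the gradient flow

In this section we estimate the flow in the weighted norm. From now on $r=\varepsilon^{-1/2}$ and $\varepsilon$ is large.

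### 3.1 The chain homotopy

Let $\phi_t$ be the flow of $Y=-\nabla h=-JV$. Since the action on the total space of $E$ is holomorphic, $\phi_t$ is holomorphic, lifts holomorphically to $E$, and commutes with the action. By (2.1) and Grönwall's inequality, the flow is complete on $X^{reg}$. It distorts the metrics on $X$ and $E$, the volume, $\rho_X$ and $|\nabla h|$ by factors at most $e^{C|t|}$.

For $t\ge0$ define
$$\Phi_t=e^{\mu t}\phi_t^*,\qquad K_t=2\int_0^t\Phi_\tau\iota_Y\,d\tau,$$
$$d_t(p)=h(p)-h(\phi_tp)=\int_0^t|\nabla h|^2(\phi_\tau p)\,d\tau .$$

**Lemma 3.1.** *The operators $\Phi_t$ and $K_t$ preserve the domain of $P$, and $\Phi_t$ commutes with $P$. On the domain,*
$$\Phi_t=1+PK_t+K_tP. \tag{3.1}$$
*For measurable sets $A,A'$,*
$$\|1_A\Phi_t1_{A'}\|\le e^{Ct}\sup\{e^{-\varepsilon d_t(p)}:p\in A,\ \phi_tp\in A'\}. \tag{3.2}$$
*In particular $\|\Phi_t\|\le e^{Ct}$. Moreover $\|K_t\|\le Ce^{Ct}r$.*

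*Proof.* In holomorphic coordinates and a holomorphic frame, one checks that $L_{V^{0,1}}=P\iota_V+\iota_VP$ on $(0,q)$-forms. Since $Y^{1,0}=-\sqrt{-1}V^{1,0}$ and $Y^{0,1}=\sqrt{-1}V^{0,1}$, this gives
$$L_Y=-\sqrt{-1}L_V+2(P\iota_Y+\iota_YP).$$
In weight $\mu$ we get $\frac d{dt}\Phi_t=2\Phi_t(P\iota_Y+\iota_YP)$. This proves (3.1) for distributions. Both $\Phi_t$ and $K_t$ are bounded on $L^2_\mu$ and on $\rho_X^\alpha L^2_\mu$, so they preserve the domain.

For (3.2), write $e^{-\varepsilon h(p)}=e^{-\varepsilon d_t(p)}e^{-\varepsilon h(\phi_tp)}$ and change variables from $p$ to $\phi_tp$.

Finally, put $y=|\nabla h|(\phi_\tau p)$. Then $d_\tau(p)\ge\tau e^{-C\tau}y^2$, and the same change of variables gives
$$\|\Phi_\tau\iota_Y\|\le Ce^{C\tau}\sup_{y\ge0}\,y\exp(-\varepsilon\tau e^{-C\tau}y^2)\le Ce^{C\tau}(\varepsilon\tau)^{-1/2}.$$
Integrating in $\tau$ bounds $K_t$. ∎

### 3.2 Localization

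Define
$$A_s=\bigcup_a U_a^r\cap\{r_s\ge r/2\},\qquad A_u=\bigcup_aU_a^r\cap\{r_u\ge r/2\},\qquad A_0=X\setminus\bigcup_aU_a^{r/2}.$$
Let $\gamma$ be the least $|\gamma_j|$ over all critical points. Let $N_a=\{x<x_0\}$ be small fixed neighbourhoods of the critical points with disjoint closures.

**Lemma 3.2.** *There is $\beta_0>0$ such that the following hold for $1\le t\le\beta_0\log\varepsilon$.*

1. *An orbit starting in $U^r_a$ stays in $N_a$ for $|\tau|\le2t$. For $0\le\tau\le2t$,*
$$r_s(\phi_{-\tau}p)\ge e^{\gamma\tau}r_s(p)\quad(p\in A_s),\qquad r_u(\phi_\tau p)\ge e^{\gamma\tau}r_u(p)\quad(p\in A_u).$$
2. *For every $k>0$,*
$$\|\Phi_t1_{A_s}\|+\|1_{A_u}\Phi_t\|+\|\Phi_t1_{A_0}\Phi_t\|\le C_ke^{-kt}.$$

*Proof.* By (2.3), $\nabla h=\sum_j2\gamma_jr_j\partial_{r_j}+o(x)$. So $|\nabla h|$ is comparable to $x$ on $N_a$, and $x$ changes by a factor at most $e^{C|\tau|}$ along an orbit. For small $\beta_0$, orbits from $U_a^r$ therefore stay in $N_a$.

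We also have
$$(\nabla h)\,r_s^2\ge4\gamma r_s^2-o(x^2),\qquad (\nabla h)\,r_u^2\le-4\gamma r_u^2+o(x^2).$$
Take $x_0$ small. Along the upward flow in $N_a$, the radius $r_s$ then grows at rate at least $\gamma$ in the sector $\{r_u\le2r_s\}$. On the boundary of this sector $r_u$ decreases, so the sector is preserved. The same holds for the downward flow with $r_s$ and $r_u$ exchanged. This proves (1).

For (2), we claim that each orbit segment contributing to these operators contains a point where
$$|\nabla h|\ge c\,re^{\gamma t}.$$
For the first two operators this follows from (1). For the third, the segment is $\phi_{[-t,t]}(p)$ with $p\in A_0$. If it stays in some $N_a$, the larger of $r_s(p)$ and $r_u(p)$ is at least $r/2$, and the sector estimate applies. Otherwise it contains a point outside all the $N_a$. There $|\nabla h|\ge c\ge cre^{\gamma t}$, provided $\gamma\beta_0\le1/2$. This proves the claim.

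Since $|\nabla h|$ changes by a bounded factor in unit time, $h$ drops by at least $cr^2e^{2\gamma t}$ along the segment. By (3.2), each of the three norms is at most $e^{Ct}\exp(-ce^{2\gamma t})$. ∎

## 4 Main technical results

In this section we compare the global complex with the local ones and count eigenvalues. Let
$$\mathcal L=\bigoplus_a\mathcal P^\mu_{\alpha,B}(U_a^r),$$
with differential $P_{\mathcal L}$. We give the summand at $a$ its cone norm multiplied by $e^{-\varepsilon h(a)}$. On $\{x\le Cr\}$ the function $\varepsilon(h-h(a))$ is bounded, so there this norm is uniformly equivalent to $\|\cdot\|$.

The harmonic projection $\Pi$ of $\mathcal L$ has rank $m_q$ in degree $q$. By the Fredholm hypothesis and dilation,
$$1=\Pi+P_{\mathcal L}G+GP_{\mathcal L},\qquad\|G\|\le Cr,\qquad \Pi P_{\mathcal L}=0=P_{\mathcal L}\Pi. \tag{4.1}$$

Let $0<\sigma<1/2$, to be fixed in Proposition 4.2. Choose a smooth function $0\le\chi\le1$ that equals $1$ on $[0,1-\sigma]$, is supported in $[0,1)$, and has $|\chi'|\le2/\sigma$. Put $\chi_s=\chi(r_s/r)$ and $\chi_u=\chi(r_u/r)$.

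### 4.1 Passing to the tangent cone

In the next lemma, extension by zero and restriction to $\bigcup_aU_a^r$ are left implicit. The symbol $O(\cdot)$ refers to the operator norm.

**Lemma 4.1.** *There are maps $I_0:\mathcal L\to L^2_\mu$ and $R_0:L^2_\mu\to\mathcal L$, preserving degrees and domains, such that*
$$I_0=\chi_s+O(r^\nu),\qquad PI_0-I_0P_{\mathcal L}=(\bar\partial\chi_s\wedge)+O(r^{\nu-1}),$$
$$R_0=\chi_u+O(r^\nu),\qquad P_{\mathcal L}R_0-R_0P=(\bar\partial\chi_u\wedge)+O(r^{\nu-1}).$$

*Proof.* We work at one critical point. If $\Gamma=0$, take $I_0=\chi_s$ and $R_0=\chi_u$.

In general we construct equivariant operators $S$ and $Q$ on the cone, of degrees $0$ and $-1$. They and their adjoints will enlarge supports in $\{x\le Cr\}$ by at most a bounded factor in $x$. They will satisfy
$$P_aS=SP_a,\qquad P_aQ+QP_a=1-S, \tag{4.2}$$
and, on $\{x\le Cr\}$,
$$\|\Gamma S\|+\|S\Gamma\|\le Cr^{\nu-1},\qquad\|\Gamma Q\|+\|Q\Gamma\|\le Cr^\nu. \tag{4.3}$$
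Choose an even Schwartz function $\varphi$ with $\varphi(0)=1$ and with Fourier transform supported in $[-1,1]$. Set $\psi(\lambda)=(1-\varphi(\lambda))/\lambda^2$. By the Paley–Wiener theorem, its Fourier transform is also supported in $[-1,1]$.

*Under (G).* The edge metric $\tilde g=\rho^{-2}g_a$ is complete and has bounded geometry. Let $\tilde P_a^*$ be the adjoint of $P_a$ for $\tilde g$, and let $\tilde D=P_a+\tilde P_a^*$. Put
$$S=\varphi(\tilde D),\qquad Q=\tilde P_a^*\psi(\tilde D).$$
These satisfy (4.2). We use two standard facts.

- On a complete manifold, $\tilde D$ is essentially self-adjoint, and a function of it with Fourier transform supported in $[-1,1]$ moves supports by at most $1$ [Ch, CGT].
- In bounded geometry, $\|v\|_{H^1}\le C(\|\tilde Dv\|+\|v\|)$ [Sh, Appendix 1].

Thus $S$, $Q$ and their adjoints map $L^2(\tilde g)$ to $H^1(\tilde g)$. Over unit $\tilde g$-distance, $x$ and $\rho$ change by bounded factors. So these bounds persist after weighting by powers of $x$ and $\rho$.

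With respect to $\tilde g$, the operator $\Gamma$ is $x^{\nu-1}\rho$ times a first order operator whose coefficients and their derivatives are bounded. In degree $q$ we have $\|v\|_{g_a}=\|\rho^{n-q}v\|_{\tilde g}$. The operators $\Gamma S$ and $S\Gamma$ raise the degree by one, while $\Gamma Q$ and $Q\Gamma$ preserve it. Since $\rho\le Cx$, this gives (4.3).

*Under (D).* Put $S=\varphi(rD_a)$ and $Q=r^2P_a^*\psi(rD_a)$, which again satisfy (4.2). Bounded Lipschitz functions of $x$ preserve the domain of $D_a$. The energy estimate for finite propagation therefore applies, and supports move by at most $r$ in $x$.

Each of $S$, $Q/r$ and their adjoints is uniformly bounded and maps into the domain of $D_a$. Composing any of them with $D_a$ gives an operator of norm $O(1/r)$. So (D) gives (4.3), where $S\Gamma$ and $Q\Gamma$ are the adjoints of $\Gamma^*S^*$ and $\Gamma^*Q^*$.

*The maps.* In either case define
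$$\Psi=PQ+QP_a+S=1+\Gamma Q,\qquad \Psi'=P_aQ+QP+S=1+Q\Gamma .$$
From $P^2=P_a^2=0$ we get
$$P\Psi-\Psi P_a=\Gamma S,\qquad P_a\Psi'-\Psi'P=-S\Gamma. \tag{4.4}$$
Under (G), both maps are bounded on $\rho^\alpha L^2$ near $a$, so by (4.4) they carry core to core. Under (D), each of the three terms defining $\Psi v$ or $\Psi'v$ lies in the required domain.

Set $I_0=\Psi\chi_s$ and $R_0=\chi_u\Psi'$. The cutoff $\chi_s$ removes the free boundary, and $\chi_u$ imposes the Dirichlet condition, so these maps preserve domains. The estimates follow from (4.3), (4.4) and the bound $O(1/r)$ on the derivatives of the cutoffs. ∎

### 4.2 Comparison of the complexes

For $1\le t\le\beta_0\log\varepsilon$, put
$$I=\Phi_tI_0,\qquad R=R_0\Phi_t .$$
Both preserve domains and have norm at most $Ce^{Ct}$. Call an operator **negligible** if, for every $k>0$, its norm is at most
$$C_ke^{-kt}+Ce^{Ct}r^\nu,$$
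with $C$ independent of $k$. This property is unchanged by composition with an operator of norm at most $Ce^{Ct}$.

**Proposition 4.2.** *If $\sigma$ is fixed small enough, then:*

1. *$r(PI-IP_{\mathcal L})$ and $r(P_{\mathcal L}R-RP)$ are negligible;*
2. *$IR-\Phi_{2t}$ is negligible;*
3. *$\|\Pi RI\Pi-\Pi\|\le\frac14+Ce^{Ct}r^\nu$.*

*Proof.* Within the boxes, $\bar\partial\chi_s$ is supported in $A_s$ and $\bar\partial\chi_u$ in $A_u$. Also $I_0R_0=\chi_s\chi_u+O(r^\nu)$, and $1-\chi_s\chi_u$ is supported in $A_0$. So (1) and (2) follow from Lemmas 3.2 and 4.1.

For (3), write $K=K_{2t}$. By (3.1),
$$RI=R_0I_0+R_0PKI_0+R_0KPI_0.$$
Use Lemma 4.1 to move $P$ past $R_0$ and $I_0$, where $\Pi$ annihilates it. This gives
$$\Pi RI\Pi=\Pi\big[\chi_u\chi_s-(\bar\partial\chi_u\wedge)K\chi_s+\chi_uK(\bar\partial\chi_s\wedge)\big]\Pi+O(e^{Ct}r^\nu). \tag{4.5}$$

Let $\Sigma=\bigcup_a(U_a^r\setminus U_a^{(1-\sigma)r})$ and $\omega(\sigma)=\|1_\Sigma\Pi\|$. By dilation, $\omega(\sigma)$ does not depend on $r$. It tends to $0$ with $\sigma$, because $\Pi$ has finite rank. The contribution of the first term in the bracket differs from $\Pi$ by at most $\omega(\sigma)$.

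The second term involves only orbits that start in a box with $r_u\ge(1-\sigma)r$ and lie in a box at time $\tau$. By Lemma 3.2(1), this forces $e^{\gamma\tau}(1-\sigma)\le1$, and so $\tau\le C\sigma$. On the boxes $|Y|\le Cr$ and $|\bar\partial\chi_u|\le C/(\sigma r)$. The second term therefore has norm at most a constant independent of $\sigma$. Its values are supported in $\Sigma$, so it contributes at most $C\omega(\sigma)$ to (4.5).

The third term is bounded in the same way, using the backward flow, and it depends only on the restriction of its argument to $\Sigma$. It also contributes at most $C\omega(\sigma)$. Choose $\sigma$ so that the total is at most $1/4$. ∎

### 4.3 The holomorphic Witten instanton complex

**Theorem 4.3.** *Suppose that (G) or (D) holds with exponent $\nu\ge1$ at every critical point. Then the conclusions of Theorem 1.1 hold for every $f>1-\nu$.*

*Proof. Upper bound.* Insert (4.1) between $I$ and $R$, and apply Proposition 4.2(1), (2) and then (3.1). With $T=IGR-K_{2t}$, we obtain on the domain of $P$
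$$1=I\Pi R+PT+TP+\mathcal N,\qquad\|T\|\le Ce^{Ct}r,$$
where $\mathcal N$ is negligible. Fix $t$ large and then take $\varepsilon$ large, so that $\|\mathcal N\|\le1/2$ and $\|T\|\le Cr$.

Let $v\in F_q^{[0,\kappa]}$ satisfy $\Pi Rv=0$. Both $\|Pv\|$ and $\|P^*v\|$ are at most $\sqrt\kappa\,\|v\|$. Pairing the identity with $v$ gives
$$\|v\|^2\le|\langle Tv,P^*v\rangle|+|\langle TPv,v\rangle|+\tfrac12\|v\|^2\le\big(2Cr\sqrt\kappa+\tfrac12\big)\|v\|^2 .$$
If $\kappa\le c\varepsilon$ with $c$ small, this forces $v=0$. So $\Pi R$ is injective on $F_q^{[0,\kappa]}$, and $\dim F_q^{[0,\kappa]}\le m_q$. In particular, this space is spanned by eigenvectors.

*Lower bound.* Now take $t=\beta\log\varepsilon$ with $0<\beta\le\beta_0$. Choosing $k=\nu/(2\beta)$ shows that negligible operators are $O(\varepsilon^{C\beta}r^\nu)$, where the exponent $C$ does not depend on $\beta$. By (2.2) and (4.1),
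$$\Pi R(1-\Pi_\kappa)I\Pi=\Pi(RP-P_{\mathcal L}R)G_\kappa I\Pi+\Pi RG_\kappa(PI-IP_{\mathcal L})\Pi .$$
For $\kappa\ge\varepsilon^f$, Proposition 4.2(1) shows that this operator is
$$O\big(\varepsilon^{C\beta}r^{\nu-1}\kappa^{-1/2}\big)=O\big(\varepsilon^{C\beta-(f-1+\nu)/2}\big).$$
Choose $\beta$ so small that both this bound and $e^{Ct}r^\nu$ tend to zero. By Proposition 4.2(3), for large $\varepsilon$,
$$\|\Pi R\,\Pi_\kappa I\Pi-\Pi\|\le\tfrac12 .$$
So $\Pi R\,\Pi_\kappa I\Pi$ is invertible on the range of $\Pi$, and has rank $m_q$ in degree $q$. It factors through $F_q^{[0,\kappa]}$, which gives $\dim F_q^{[0,\kappa]}\ge m_q$.

*The subcomplex.* The projection $\Pi_\kappa$ commutes with $P$, so its range is a subcomplex. By (2.2) it is chain homotopic to the identity, so the inclusion is a quasi-isomorphism. ∎

**Remark 4.4.** For an asymptotically $\delta$ wedge metric, [J, §5.2] states the theorem for every $f^+$ with $(1-\delta)/2<f^+<1/2$. Theorem 4.3 contains this range, since there $\nu\ge\max(1,\delta)$. If $\Gamma=0$ at every critical point, as on smooth manifolds and for the cusp curve of [J, §2.5], then $\nu$ is arbitrary. The small eigenvalues then decay faster than any power of $\varepsilon$.

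### 4.4 Morse inequalities

**Corollary 4.5.** *There are integers $n_q\ge0$ such that*
$$\sum_{q=0}^n m_qb^q=\sum_{q=0}^n b^q\dim\mathcal H^q\big(\mathcal P^\mu_\alpha(X)\big)+(1+b)\sum_{q=0}^{n-1}n_qb^q .$$

*Proof.* Let $n_q$ be the rank of $P$ on $F_q^{[0,\kappa]}$, and apply the rank–nullity theorem to the instanton complex. ∎
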